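\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Strichartz estimates for charge transfer models]{A Short Proof of Strichartz Estimates\\ for Charge Transfer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strichartz estimates, endpoint included, for scattering states of scalar charge transfer models in $\R^3$ with any number of potentials. It rests on the classical estimates for the free equation and for one potential at rest. The interaction between two different potentials is small in $L^2_{t,x}$ at late times, by an elementary compactness argument for the free flow, and so it can be absorbed in one step. No decay estimate for the charge transfer flow, asymptotic completeness or frequency decomposition is needed. We also recover the boundedness of the energy.
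\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Schr\"odinger equation in $\R^3$ with a charge transfer Hamiltonian,
\begin{equation}\label{eq:main}
i\partial_t\psi=H(t)\psi,\qquad H(t)=H_0+\sum_{j=1}^m V_j(x-tv_j),\qquad H_0=-\tfrac12\Delta .
\end{equation}
We call a pair $(p,q)$ \emph{admissible} if $\frac2p+\frac3q=\frac32$ and $2\le p\le\infty$. For such pairs the free flow maps $L^2$ into $L^p_tL^q_x$; the endpoint $(2,6)$ is due to Keel and Tao \cite{KT}. With one potential at rest, the same holds away from the bound states when zero energy is regular \cite{JSS,KT,RoS}. With several moving potentials there is no frame in which the equation is autonomous, and spectral theory does not apply directly.

Asymptotic completeness for \eqref{eq:main} goes back to Yajima \cite{Ya}, Hagedorn \cite{Ha} and Graf \cite{Graf}, who also proved that the energy stays bounded. Pointwise decay of scattering states was obtained by Rodnianski, Schlag and Soffer \cite{RSS}, and refined by Cai \cite{Cai}. Strichartz estimates were proved by Chen \cite{Ch} and by Deng, Soffer and Yao \cite{DSY}, after work of Cuccagna and Maeda \cite{CM} on a related model. The proof in \cite{Ch} bootstraps two weighted estimates. It expands Duhamel's formula twice and treats low and high frequencies separately, by non-stationary phase, commutator bounds and Kato smoothing. The proof in \cite{DSY} starts from asymptotic completeness and from the decay theorem of \cite{RSS}, which itself requires a bootstrap of this kind. Our aim is to remove these steps.

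We first fix the model. Write $\la x\ra=(1+|x|^2)^{1/2}$.

\begin{defn}\label{def:model}
Equation \eqref{eq:main} is a \emph{charge transfer model} if the velocities $v_j\in\R^3$ are distinct and, for every $j$,
\begin{enumerate}
\item $V_j$ is real-valued and measurable, and $|V_j(x)|\le C\la x\ra^{-6}$;
\item zero is neither an eigenvalue nor a resonance of $H_j=H_0+V_j$.
\end{enumerate}
\end{defn}

A resonance is a distributional solution $u\notin L^2$ of $H_ju=0$ with $\la x\ra^{-\sigma}u\in L^2$ for all $\sigma>\frac12$. Condition (1) covers the exponentially decaying or compactly supported potentials of \cite{Ch}. Since the potentials are real and bounded, \eqref{eq:main} has a unitary propagator $U(t,s)$ on $L^2$.

The Galilei transformations
\[
(\g_v(t)f)(x)=e^{i(v\cdot x-|v|^2t/2)}f(x-tv)
\]
are unitary and map free solutions to free solutions. If $\psi(t)=U(t,0)\psi_0$, then
\[
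\psi_j(t):=\g_{v_j}(t)^{-1}\psi(t),\qquad 1\le j\le m,
\]
is the solution seen from the rest frame of the $j$th potential. It satisfies
\begin{equation}\label{eq:frame}
i\partial_t\psi_j=H_j\psi_j+\sum_{k\ne j}V_k(x-tv_{kj})\psi_j,\qquad v_{kj}:=v_k-v_j\neq0 .
\end{equation}
Let $P_b(H_j)$ be the orthogonal projection onto the eigenfunctions of $H_j$, and let $P_c(H_j)=1-P_b(H_j)$.

\begin{defn}\label{def:scat}
We call $\psi_0\in L^2$ a \emph{scattering state} if
\[
\lim_{t\to+\infty}\|P_b(H_j)\psi_j(t)\|_{L^2}=0\qquad\text{for }1\le j\le m.
\]
\end{defn}

This is the asymptotic orthogonality to the traveling bound states introduced in \cite{RSS}. In \cite{Ch} it is imposed in both time directions; we need only one. The following are Theorems 1.3 and 1.4 of \cite{Ch}, stated for any number of potentials.

\begin{thm}[Strichartz estimates]\label{thm:str}
For every charge transfer model and every admissible pair $(p,q)$ there is a constant $C$ such that all scattering states $\psi_0$ satisfy
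\[
\|U(t,0)\psi_0\|_{L^p_t([0,\infty),L^q_x)}\le C\|\psi_0\|_{L^2}.
\]
\end{thm}

\begin{thm}[Boundedness of the energy]\label{thm:energy}
Suppose in addition that $V_j\in C^1$ and $|\nabla V_j(x)|\le C\la x\ra^{-6}$ for all $j$. Then every $\psi_0\in H^1(\R^3)$ satisfies
\[
\sup_{t\in\R}\|U(t,0)\psi_0\|_{H^1}\le C\|\psi_0\|_{H^1}.
\]
\end{thm}

The simplification comes from Lemma \ref{lem:inter}: the free Duhamel operator from the neighborhood of one potential to that of another has small norm on $L^2_{t,x}$ at late times. This holds at all frequencies at once, and its proof uses only that the free kernel is bounded for $t\ne0$.

The surrounding ideas are known. The passage from local decay to Strichartz estimates is that of \cite{JSS,RoS,Ch}, and Lemma \ref{lem:bound} is a version of \cite[Proposition 3.1]{RSS}. Solving for one potential at a time, as in Lemma \ref{lem:one}, is Faddeev's device; arguments of this type were applied to the present model in \cite{Ya,Ha}. Weak interaction between the potentials is also the principle behind \cite{RSS,Ch} and the Klein--Gordon estimates of \cite{CJ}. The compactness behind Lemma \ref{lem:far} is a weak form of local smoothing, and also follows from the Schatten bounds of \cite{FLLS}; we prove it directly.

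Section \ref{sec:prelim} states the classical results we use and draws two consequences. Theorem \ref{thm:str} is proved in Section \ref{sec:str}, and Theorem \ref{thm:energy} in Section \ref{sec:energy}. We do not treat the matrix models discussed at the end of \cite{Ch}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and for the operator norm on it. For a time interval $I$ we put $\|F\|_I=\|F\|_{L^2_t(I,L^2_x)}$. Implicit constants may depend on the model and on $(p,q)$, but never on $I$ or on the data. Set
\[
w(x)=\la x\ra^{-3},\qquad w_y(x)=w(x-y),\qquad D_T[F](t)=\int_T^te^{-i(t-s)H_0}F(s)\,ds .
\]
Thus $0<w\le1$, $w\in L^2\cap L^3$ and $|V_j|\lesssim w^2$.

\subsection*{The free flow}
The kernel of $e^{-itH_0}$ has modulus $(2\pi|t|)^{-3/2}$. Since $w\in L^2$, this gives the Hilbert--Schmidt bound
\begin{equation}\label{eq:HS}
\|we^{-itH_0}w_y\|_{\mathrm{HS}}\lesssim|t|^{-3/2},\qquad t\ne0,\quad y\in\R^3 .
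\end{equation}
By \cite{KT}, for admissible $(p,q)$ and on the time interval $[0,\infty)$,
\begin{equation}\label{eq:KT}
\|e^{-itH_0}f-iD_0[F]\|_{L^p_tL^q_x}\lesssim\|f\|+\|F\|_{L^2_tL^{6/5}_x}.
\end{equation}
Taking $(p,q)=(2,6)$, $F=0$ and using H\"older's inequality, we get
\begin{equation}\label{eq:free}
\|we^{-itH_0}f\|_{[0,\infty)}\lesssim\|f\| .
\end{equation}

\subsection*{One potential at rest}
Under Definition \ref{def:model}, $P_b(H_j)$ has finite rank and the eigenvalues of $H_j$ are negative. The eigenfunctions decay exponentially \cite[Chapter XIII]{RS}; in particular $\la x\ra^N\phi\in H^1$ for every eigenfunction $\phi$ and every $N$. We also use the local decay theorem of Jensen and Kato \cite{JK}. It states that if $|V_j|\lesssim\la x\ra^{-\beta}$ with $\beta>3$, and zero is neither an eigenvalue nor a resonance, then for $\sigma>\frac52$
\begin{equation}\label{eq:JK}
\|\la x\ra^{-\sigma}e^{-itH_j}P_c(H_j)\la x\ra^{-\sigma}\|\lesssim\la t\ra^{-3/2}.
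\end{equation}
We take $\sigma=3$. Nothing else is quoted in the proof of Theorem \ref{thm:str}.

\begin{lem}\label{lem:bound}
If $\psi_0$ is a scattering state, then $\|P_b(H_j)\psi_j(t)\|\lesssim\la t\ra^{-5}\|\psi_0\|$ for $t\ge0$.
\end{lem}

\begin{proof}
Let $H_j\phi=\lambda\phi$ with $\|\phi\|=1$. Since $\la x-y\ra^{-6}\lesssim\la y\ra^{-6}\la x\ra^{6}$, we have
\begin{equation}\label{eq:overlap}
\|V_k(\cdot-tv_{kj})\phi\|\lesssim\la t\ra^{-6},\qquad k\ne j .
\end{equation}
By \eqref{eq:frame}, the function $c(t)=e^{i\lambda t}\la\psi_j(t),\phi\ra$ satisfies
\[
|c'(t)|\le\sum_{k\ne j}|\la\psi_j(t),V_k(\cdot-tv_{kj})\phi\ra|\lesssim\la t\ra^{-6}\|\psi_0\| .
\]
It tends to zero as $t\to+\infty$. Integrate from $t$ to $\infty$ and sum over an orthonormal basis of eigenfunctions.
\end{proof}

\begin{lem}\label{lem:one}
Let $I=[T,T']$, and let $u,g\in C(I,L^2)$ satisfy $u=g-iD_T[V_ju]$. Then
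\[
\|wu\|_I\lesssim\|wg\|_I+\|P_b(H_j)u\|_I .
\]
\end{lem}

\begin{proof}
Write $P_b,P_c$ for the projections of $H_j$. The function $z=u-g$ vanishes at $t=T$ and solves $i\partial_tz=H_0z+V_ju=H_jz+V_jg$. Hence
\[
wP_cz(t)=-i\int_T^t\big(we^{-i(t-s)H_j}P_cw\big)\,(w^{-2}V_j)\,wg(s)\,ds,
\]
and \eqref{eq:JK} with Young's inequality gives $\|wP_cz\|_I\lesssim\|wg\|_I$. Since $w^{-1}\phi\in L^2$ for each eigenfunction $\phi$, we have $\|P_bg\|_I\lesssim\|wg\|_I$, and so $\|wP_cg\|_I\lesssim\|wg\|_I$. It remains to write $u=P_bu+P_cg+P_cz$.
\end{proof}

\section{Strichartz Estimates}\label{sec:str}

Theorem \ref{thm:str} will follow from integrated local decay near each potential.

\begin{prop}\label{prop:local}
If $\psi_0$ is a scattering state, then $\sum_j\|w\psi_j\|_{[0,\infty)}\lesssim\|\psi_0\|$.
\end{prop}

The proposition in turn rests on the following property of the free flow.

\begin{lem}\label{lem:inter}
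Let $v\ne0$ and $\varepsilon>0$. For all sufficiently large $T$, all $I=[T,T']$ and all $F\in L^2(I,L^2)$,
\[
\big\|wD_T[w_{sv}F(s)]\big\|_I\le\varepsilon\|F\|_I .
\]
\end{lem}

Integration in time is essential here. For fixed $t\neq0$, the norm of $we^{-itH_0}w_y$ does not depend on $y$, as one sees by applying $\g_{y/t}$: a fast enough particle covers any distance in time $t$. However, such a particle stays near the origin only briefly.

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{thm:str}]
Since $|\psi_j(t,x)|=|\psi(t,x+tv_j)|$, H\"older's inequality gives
\[
\|V_j(\cdot-tv_j)\psi(t)\|_{L^{6/5}}\lesssim\|w\|_{L^3}\|w\psi_j(t)\| .
\]
Apply \eqref{eq:KT} with $f=\psi_0$ and $F=\sum_jV_j(\cdot-tv_j)\psi$, and use Proposition \ref{prop:local}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:inter}}

We begin with a wave that starts far from the origin and is observed for a bounded time.

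\begin{lem}\label{lem:far}
For every $B>0$,
\[
\delta_B(y):=\sup_{\|f\|\le1}\int_0^B\|we^{-itH_0}w_yf\|^2\,dt\longrightarrow0\qquad\text{as }|y|\to\infty .
\]
\end{lem}

\begin{proof}
Let $|y_n|\to\infty$ and $\|f_n\|\le1$, and put $h_n=w_{y_n}f_n$. Then $\|h_n\|\le1$. Moreover $h_n\to0$ weakly, because $|\la h_n,\varphi\ra|\le\|w_{y_n}\varphi\|\to0$ for every $\varphi\in L^2$. Set $W(t)=e^{itH_0}w^2e^{-itH_0}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Big(\int_0^B\|we^{-itH_0}h_n\|^2\,dt\Big)^2
&=\Big\la\int_0^BW(t)h_n\,dt,\;h_n\Big\ra^2
\le\Big\|\int_0^BW(t)h_n\,dt\Big\|^2\\
&=\int_0^B\!\!\int_0^B\la W(s)W(t)h_n,h_n\ra\,ds\,dt .
\end{align*}
For $s\ne t$ the operator $W(s)W(t)$ contains the factor $we^{-i(s-t)H_0}w$, so it is compact by \eqref{eq:HS}. The last integrand therefore tends to zero for $s\ne t$. It is bounded by $1$, and dominated convergence finishes the proof.
\end{proof}

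\begin{proof}[Proof of Lemma \ref{lem:inter}]
Extend $F$ by zero outside $I$, and split the integral defining $D_T$ at $t-s=B$. By \eqref{eq:HS} and Young's inequality, the part $t-s>B$ contributes at most $CB^{-1/2}\|F\|_I$. For the other part, the Cauchy--Schwarz inequality in $s$ and Fubini's theorem give
\begin{align*}
\int_I\Big\|\int_{t-B}^twe^{-i(t-s)H_0}w_{sv}F(s)\,ds\Big\|^2dt
&\le B\int_I\int_0^B\|we^{-i\tau H_0}w_{sv}F(s)\|^2\,d\tau\,ds\\
&\le B\sup_{s\ge T}\delta_B(sv)\,\|F\|_I^2 .
\end{align*}
Fix $B$ with $CB^{-1/2}\le\varepsilon/2$. By Lemma \ref{lem:far}, $B\sup_{s\ge T}\delta_B(sv)\le\varepsilon^2/4$ for all large $T$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Let $\varepsilon>0$, and choose $T\ge0$ so large that Lemma \ref{lem:inter} applies to all the velocities $v_{kj}$, $k\ne j$. For $I=[T,T']$ put
\[
N=\sum_{j=1}^m\|w\psi_j\|_I ,
\]
which is finite because $I$ is bounded. By \eqref{eq:frame} and Duhamel's formula, we have $\psi_j=g_j-iD_T[V_j\psi_j]$ with
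\[
g_j=e^{-i(t-T)H_0}\psi_j(T)-i\sum_{k\ne j}D_T\big[V_k(\cdot-sv_{kj})\psi_j(s)\big].
\]
Since $|V_k|\lesssim w^2$, we can write $V_k(\cdot-sv_{kj})\psi_j(s)=w_{sv_{kj}}F_{kj}(s)$, where
\[
\|F_{kj}(s)\|\lesssim\|w_{sv_{kj}}\psi_j(s)\|=\|w\psi_k(s)\| .
\]
Thus \eqref{eq:free} and Lemma \ref{lem:inter} give $\|wg_j\|_I\lesssim\|\psi_0\|+\varepsilon N$. Lemma \ref{lem:bound} gives $\|P_b(H_j)\psi_j\|_I\lesssim\|\psi_0\|$. Applying Lemma \ref{lem:one} and summing over $j$, we obtain
\[
N\le C_0\big(\|\psi_0\|+\varepsilon N\big),
\]
with $C_0$ independent of $\varepsilon$, $T$, $T'$ and $\psi_0$. Take $\varepsilon=1/(2C_0)$, which fixes $T$ in terms of the model alone. Then $N\le2C_0\|\psi_0\|$, and we let $T'\to\infty$. On the remaining interval, unitarity gives $\|w\psi_j\|_{[0,T]}\le T^{1/2}\|\psi_0\|$. \qed

\section{Boundedness of the Energy}\label{sec:energy}

For scattering states, the energy bound follows at once from Proposition \ref{prop:local}. The remaining directions form a finite-dimensional space, which we construct by Cook's method as in \cite{RSS,Ch,DSY}.

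\begin{proof}[Proof of Theorem \ref{thm:energy}]
It is enough to consider $t\ge0$, because $\overline{\psi(-t)}$ solves the model with velocities $-v_j$. The total potential is now a $C^1$ function of $t$ with values in $L^\infty$. Hence $H^2$ data give solutions in $C_tH^2\cap C^1_tL^2$ \cite[Section X.12]{RS}, and for these
\[
\frac{d}{dt}\la H(t)\psi,\psi\ra=-\sum_j\la (v_j\cdot\nabla V_j)\psi_j,\psi_j\ra .
\]
Since $|\nabla V_j|\lesssim w^2$ and the $L^2$ norm is conserved, it follows that
\begin{equation}\label{eq:en}
\|\psi(t)\|_{H^1}^2\lesssim\|\psi(s)\|_{H^1}^2+\sum_j\Big|\int_s^t\|w\psi_j(\tau)\|^2\,d\tau\Big| .
\end{equation}
In particular $\|U(t,s)\|_{H^1\to H^1}\lesssim\la t-s\ra^{1/2}$, and \eqref{eq:en} extends to $H^1$ data by density. Together with Proposition \ref{prop:local}, it proves the bound for scattering states in $H^1$.

Let $\alpha=(j,\phi)$, where $1\le j\le m$ and $\phi$ runs through an orthonormal basis of eigenfunctions of $H_j$, say $H_j\phi=\lambda\phi$. The traveling bound state $\phi_\alpha(t)=e^{-i\lambda t}\g_{v_j}(t)\phi$ is bounded in $H^1$ and solves
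\[
i\partial_t\phi_\alpha=H(t)\phi_\alpha-r_\alpha,\qquad r_\alpha(t)=\sum_{k\ne j}V_k(\cdot-tv_k)\phi_\alpha(t).
\]
As in \eqref{eq:overlap}, $\|r_\alpha(t)\|_{H^1}\lesssim\la t\ra^{-6}$. Therefore
\[
\Phi_\alpha(t)=\phi_\alpha(t)+i\int_t^\infty U(t,s)r_\alpha(s)\,ds
\]
is an exact solution of \eqref{eq:main}, and $\|\Phi_\alpha(t)-\phi_\alpha(t)\|_{H^1}\lesssim\la t\ra^{-9/2}$ for $t\ge0$.

Let $X\subset H^1$ be the span of the $\Phi_\alpha(0)$. Write $\psi_0=a+b$ with $a\in X$ and $b$ orthogonal to $X$ in $L^2$. Each $\Phi_\alpha$ is bounded in $H^1$ for $t\ge0$, and $X$ is finite-dimensional, so
\[
\sup_{t\ge0}\|U(t,0)a\|_{H^1}\lesssim\|a\|\le\|\psi_0\| .
\]
In particular $\|b\|_{H^1}\lesssim\|\psi_0\|_{H^1}$. By unitarity $U(t,0)b$ is orthogonal to every $\Phi_\alpha(t)$, and hence
\[
|\la U(t,0)b,\phi_\alpha(t)\ra|\le\|b\|\,\|\Phi_\alpha(t)-\phi_\alpha(t)\|\longrightarrow0\qquad\text{as }t\to+\infty .
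\]
So $b$ is a scattering state in $H^1$, for which the bound has already been proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cai} K. Cai, \emph{Fine properties of charge transfer models}, preprint, 2003.

\bibitem{Ch} G. Chen, \emph{Strichartz estimates for charge transfer models}, arXiv:1507.07644.

\bibitem{CJ} G. Chen and J. Jendrej, \emph{Strichartz estimates for Klein--Gordon equations with moving potentials}, arXiv:2210.03462.

\bibitem{CM} S. Cuccagna and M. Maeda, \emph{On weak interaction between a ground state and a non-trapping potential}, arXiv:1309.4878.

\bibitem{DSY} Q. Deng, A. Soffer and X. Yao, \emph{Endpoint Strichartz estimates for charge transfer Hamiltonians}, arXiv:1507.03870.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. \textbf{16} (2014), 1507--1526.

\bibitem{Graf} G. M. Graf, \emph{Phase space analysis of the charge transfer model}, Helv. Phys. Acta \textbf{63} (1990), 107--138.

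\bibitem{Ha} G. A. Hagedorn, \emph{Asymptotic completeness for the impact parameter approximation to three particle scattering}, Ann. Inst. H. Poincar\'e Sect. A \textbf{36} (1982), 19--40.

\bibitem{JK} A. Jensen and T. Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. \textbf{46} (1979), 583--611.

\bibitem{JSS} J.-L. Journ\'e, A. Soffer and C. D. Sogge, \emph{Decay estimates for Schr\"odinger operators}, Comm. Pure Appl. Math. \textbf{44} (1991), 573--604.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, vols. II and IV, Academic Press, 1975 and 1978.

\bibitem{RoS} I. Rodnianski and W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. \textbf{155} (2004), 451--513.

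\bibitem{RSS} I. Rodnianski, W. Schlag and A. Soffer, \emph{Dispersive analysis of charge transfer models}, Comm. Pure Appl. Math. \textbf{58} (2005), 149--216.

\bibitem{Ya} K. Yajima, \emph{A multi-channel scattering theory for some time dependent Hamiltonians, charge transfer problem}, Comm. Math. Phys. \textbf{75} (1980), 153--178.

\end{thebibliography}

\end{document}
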